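# Tail Bounds for MaxWeight Networks with Abandonment: Efficient Concentration at All Deviation Scales without Resource Pooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary tail probabilities in queueing networks operated under MaxWeight, with or without abandonment. The class contains join-the-shortest-queue, power-of-$d$ routing, the input-queued switch and the generalized switch, and any number of resources may be bottlenecks. For constant and moderate deviations, we bound the relative error of a reflected Ornstein–Uhlenbeck approximation. A single bound covers heavy traffic, critical load and overload, and it is sharp up to an additive logarithm. It follows from a Wasserstein-$p$ estimate that is linear in $p$, which in turn uses an exponential state space collapse. For larger deviations, we prove upper and lower bounds with one rate function and explicit constants, and we identify the exact tail exponent, which is of Poisson order. Together these results give efficient concentration at every deviation scale, in networks whose diffusion limits are multidimensional, non-Gaussian and non-reversible.

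## 1 Introduction

Service guarantees concern rare events, such as a backlog exceeding a threshold with probability below $10^{-6}$. Diffusion approximations are used to estimate these probabilities. However, a weak limit or a Wasserstein-1 bound says little about them, because its error can be far larger than the probability itself.

Wang and Maguluri [WM] call a pre-limit tail bound *efficient* when it recovers the limiting tail, with ratio tending to one for constant deviations and with the correct exponent for larger ones. They obtain such bounds at all scales for the overloaded single-server queue with abandonment. For join-the-shortest-queue (JSQ) they obtain them in a restricted range. They leave open the matching bounds for JSQ, a strong form of state space collapse, and the treatment of reflected, non-Gaussian limits.

Both of their models have one bottleneck and a scalar Gaussian limit. A switch or a wireless network has many bottlenecks. Its diffusion limit is reflected in a polyhedral cone, and the stationary law of that limit generally has no formula. This leads to the question: *does efficient concentration hold for general MaxWeight networks, at every load and every deviation scale?*

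**Main Contributions.** We answer this question affirmatively, under a nondegeneracy condition on the noise. Let $q$ be the stationary queue vector, $\gamma\ge0$ the abandonment scale, $Y$ the stationary diffusion and $L$ its fluctuation scale.

- For a statistic $f$ such as a weighted sum or the longest queue, and $t=1-\log\mathbb P(f(Y)>x)$, we prove
$$\left|\log\frac{\mathbb P(f(q)>x)}{\mathbb P(f(Y)>x)}\right|\le C(\beta+\sqrt{\gamma t})(t+\log L)\qquad\text{whenever }\gamma t\le c.$$
Here $\beta$ is the drift of $Y$ at its center. Without abandonment, every threshold is covered.
- We prove $\mathcal W_p(q,Y)\le C(p+\log L)$ for all $p\ge1$, measured in jobs, uniformly in load and abandonment rate.
- We prove that the distance from $q$ to the workload cone has a uniformly bounded exponential moment.
- For every network with abandonment, we bound the probability of an arbitrary set from both sides, with explicit constants. This yields the exact large deviation exponent.

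For JSQ, ratio convergence extends from the exponent $\min\{1/4-\alpha/2,1/10\}$ in [WM] to the optimal $1/6$. For the input-queued switch, we obtain a Gamma approximation with a multiplicative error bound at all thresholds.

**Organization of the Paper.** Section 2 gives the model. Section 3 summarizes the deviation regimes, and Section 4 states the theorems. Section 5 explains the method, Section 6 reviews earlier work, and Section 7 lists open problems. The proofs are in the Appendix.

## 2 Model and Assumptions

### 2.1 Modeling and Notation

There are $d$ queues and finitely many event types $m$. Events of type $m$ occur at Poisson rate $r_m>0$ and offer a finite menu $S_m\subset\mathbb Z^d$ of net service vectors. Put
$$h_m(x)=\max_{v\in S_m}\langle x,v\rangle,\qquad H_r=\sum_m r_mh_m .$$
In state $x$, the policy selects $v=v_m(x)\in S_m$ with
$$\langle x,v\rangle\ge h_m(x)-\omega,$$
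and the state becomes $(x-v)^+$. The slack $\omega\ge0$ is fixed, and $\omega=0$ is exact MaxWeight. Uniform tie-breaking is included by splitting types.

Each job in queue $i$ abandons at rate $\gamma g_i$, where $g_i\ge1$ is fixed. Let $G=\operatorname{diag}(g_i)$. The index $j$ ranges over types and queues, with intensities $a_m(x)=r_m$ and $a_i(x)=\gamma g_ix_i$. We write $q$ for a vector with a stationary law $\pi$.

The following models are special cases.

- JSQ has the arrival menu $\{-e_1,\dots,-e_d\}$ and the service menus $\{e_i\}$.
- Power-of-$d$ routing, and routing under compatibility constraints, have one arrival type per set of candidate queues.
- The generalized switch with bounded arrivals [St] has one type per channel state and arrival vector. When $\gamma=0$, a slotted model has the same stationary law as its Poissonized version.

The fluid equilibrium and the center are
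$$x_r=\arg\min_{x\ge0}\Big\{H_r(x)+\tfrac12\langle x,Gx\rangle\Big\},\qquad y^*=x_r/\gamma,$$
with $y^*=0$ when $\gamma=0$.

Fix reference rates $r^0$ with positive entries, and put $x^0=x_{r^0}$. The **workload cone** is
$$K=\{x\ge0:\ H_{r^0}(x)+\langle Gx^0,x\rangle=0\}.$$
Let $V$ be its span, $P$ the orthogonal projection on $V$, and $\hat x$ the point of $K$ nearest to $x$. Appendix A shows that there are $v_m^0\in S_m$ with $h_m=\langle\cdot,v_m^0\rangle$ on $K$, and that $x_r\in K$ for $r$ near $r^0$. Define
$$w_m=-Pv_m^0,\qquad w_i=-Pe_i,\qquad b_r=-\sum_mr_mw_m,$$
$$\Sigma_r=\sum_m r_mw_mw_m^\top+\sum_ig_ix_{r,i}\,w_iw_i^\top .$$

The approximating diffusion is
$$dY=-\nabla F(Y)\,ds+\Sigma^{1/2}dB+d\Lambda,\qquad \nabla F(y)=b_r+\gamma PGy. \tag{1}$$
Here $B$ is a Brownian motion in $V$, and $\Lambda$ is normal reflection in $K$. The equation has a unique strong solution [Ta]. We may take $\Sigma=\Sigma_r$. To accommodate slotted models, we allow any symmetric $\Sigma$ with $\|\Sigma-\Sigma_r\|\le A_0L^{-2}$, for a fixed $A_0$. The scales are
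$$\vartheta=b_r+PGx_r,\qquad\beta=|\vartheta|,\qquad\varepsilon=\min_{y\in K,\,|y|=1}\langle\vartheta,y\rangle,\qquad L=\frac1{\varepsilon+\sqrt\gamma}.$$
We will see that $0\le\varepsilon\le\beta\le C|r-r^0|$, and that (1) has a unique stationary law $\nu$. Without a time argument, $Y$ has law $\nu$.

We write $\|\cdot\|_p$ for the $L^p$ norm, $\mathcal W_p$ for the Wasserstein distance, and
$$\ell(\alpha\mid a)=\alpha\log(\alpha/a)-\alpha+a .$$

### 2.2 Assumptions

**Assumption 1.** $K\ne\{0\}$, and $\Sigma_{r^0}$ is positive definite on $V$.

The first condition says that $r^0$ is critical or overloaded. Resource pooling would mean $\dim V=1$, and we do not assume it.

**Assumption 2.** $|r-r^0|\le\delta$, $\ 0\le\gamma\le\delta$, and $\varepsilon+\gamma>0$.

No relation between $\gamma$ and $r-r^0$ is imposed. For $\gamma=0$, the last condition is stability.

A statistic is **admissible** if $f(x)=\max_{k\le k_0}\langle\phi_k,x\rangle$, where each $\langle\phi_k,\cdot\rangle$ is positive somewhere on $K$. The constants $\delta,c,C>0$ depend only on the menus, $\omega$, $G$, $r^0$, $A_0$ and $f$.

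## 3 Summary of Results

The three regimes are easiest to see when the rates are fixed. The function $J$ below is defined in Section 4.3.

**Proposition 1 (Deviation principles).** Let Assumption 1 hold and $r=r^0$. Let $f$ be admissible with $f(x^0)\ge0$, and put $x=f(y^*)+a/\sqrt\gamma$ with $a=a_\gamma\ge0$. As $\gamma\downarrow0$:

| Deviation | Limit |
|---|---|
| $a=o(\gamma^{-1/6})$ | $\mathbb P(f(q)>x)\,/\,\mathbb P(f(Y)>x)\to1$ |
| $a\to\infty,\ a=o(\gamma^{-1/2})$ | $\log\mathbb P(f(q)>x)\,/\log\mathbb P(f(Y)>x)\to1$ |
| $\liminf a\sqrt\gamma>0$ | $-\gamma\log\mathbb P(f(q)>x)\,/\,J(\gamma x)\to1$ |

The transition exponents $1/6$ and $1/2$ are those of sums of independent variables. They therefore persist under reflection and with several bottlenecks.

## 4 Main Result

### 4.1 Tail Bounds for Constant and Moderate Deviations

**Theorem 1 (Efficient concentration).** Let Assumptions 1 and 2 hold, and let $f$ be admissible. Put $t=1-\log\mathbb P(f(Y)>x)$. For every $x$ with $\gamma t\le c$,
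$$\left|\log\frac{\mathbb P(f(q)>x)}{\mathbb P(f(Y)>x)}\right|\le C\,(\beta+\sqrt{\gamma t})\,(t+\log L). \tag{2}$$

When $\gamma=0$, we may let $x\to\infty$ in (2). The exponential decay rates of the network and of the diffusion then agree up to a factor $1+O(\beta)$. Thus the heavy-traffic and large deviation limits commute.

**Corollary 1 (Input-queued switch).** Consider the slotted $n\times n$ switch under MaxWeight, with $n\ge2$ and independent Bernoulli$(\rho/n)$ arrivals. Let $\Gamma_{2n-1}$ be a standard Gamma variable of shape $2n-1$. For $\rho<1$ close to one and all $x\ge0$,
$$\left|\log\frac{\mathbb P\Big(\frac{2(1-\rho)}{\rho(1-\rho/n)}\sum_{i,k}q_{ik}>x\Big)}{\mathbb P(\Gamma_{2n-1}>x)}\right|\le C_n(1-\rho)\Big(x+\log\frac1{1-\rho}\Big).$$

**Corollary 2 (Gaussian regime).** Let Assumptions 1 and 2 hold, with $x^0$ in the relative interior of $K$. Let $\Theta$ solve $PG\Theta+\Theta GP=\Sigma_r$ on $V$. For any $\phi$ with $P\phi\neq0$, put $\sigma_\phi^2=\langle P\phi,\Theta P\phi\rangle$. With $\Phi^c$ the standard normal tail, for $0\le a\le c/\sqrt\gamma$,
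$$\left|\log\frac{\mathbb P(\sqrt\gamma\langle\phi,q-y^*\rangle>a\sigma_\phi)}{\Phi^c(a)}\right|\le C\sqrt\gamma\,(1+a)\big(a^2+\log(1/\gamma)\big).$$

**JSQ.** Take arrival rate $\lambda$, total service rate $\mu$, $G=I$, and $\lambda^0\ge\mu^0$. Then $K$ is the ray through $\mathbf 1$. For $\lambda\ge\mu$ we have $\beta=0$, and $\langle\mathbf 1,Y\rangle$ is $\mathcal N((\lambda-\mu)/\gamma,\lambda/\gamma)$ conditioned to be positive. So (2) gives ratio convergence for all $a=o(\gamma^{-1/6})$, however small the overload is.

**Tightness.** Neither power of $t$ in (2) can be lowered. For one queue with arrivals and abandonment only, $q$ is Poisson, and Cramér's correction has order $a^3\sqrt\gamma$. For one queue with $\gamma=0$ and arrivals in pairs, the true and Brownian decay rates differ by order $\beta^2$. The log-ratio then has order $\beta t$ for large $t$.

### 4.2 Wasserstein-$p$ Distance and State Space Collapse

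**Theorem 2.** Under Assumptions 1 and 2, $\ \mathcal W_p(\pi,\nu)\le C(p+\log L)$ for all $p\ge1$.

**Theorem 3.** Under Assumptions 1 and 2, $\ \mathbb E\exp(c\operatorname{dist}(q,K))\le C$.

Theorem 3 gives $L^p$ norms of order $p$. For JSQ, [WM] obtained order $p^2$.

### 4.3 Tail Bounds for Large Deviations

This subsection uses neither assumption. Let $r$ and $\gamma>0$ be arbitrary.

A **controlled path** is an absolutely continuous path $x(\cdot)$ in $\mathbb R_+^d$, together with integrable intensities $\alpha_j(\cdot)\ge0$, such that
$$\dot x=-\sum_m\alpha_mv_m-\sum_i\alpha_ie_i+u,\qquad v_m\in\partial h_m(x),\quad u\ge0,\quad\langle u,x\rangle=0. \tag{3}$$
Its cost is $\int\sum_j\ell(\alpha_j\mid a_j(x))\,ds$. Let $I_\gamma(x)$ be the infimum of the costs of paths from $y^*$ to $x$, over all durations. Rescaling time and space gives $I_\gamma(x)=I_1(\gamma x)/\gamma$. Put
$$N=\frac1\gamma\sum_mr_m,\qquad\sigma^2=\omega+2\max\Big\{1,\max_m\max_{v\in S_m}|v|^2\Big\},$$
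$$\Delta(t)=6\sigma\sqrt N+2\sigma\sqrt t+10(\sigma^2Nt)^{1/3}.$$

**Theorem 4 (Explicit two-sided bounds).** Let $t>0$ and $\theta\in(0,1)$.

(a) If $\mathbb P(q\in A)\ge e^{-t}$, there is an $x$ with $\operatorname{dist}(x,A)\le\Delta(t)/\theta$ and $I_\gamma(x)\le t/(1-\theta)$.

(b) If $I_\gamma(x)<t$, then $\mathbb P\big(|q-x|\le\Delta(t)/\theta\big)\ge\exp\big(-\frac{t+\log2}{1-\theta}\big)$.

(c) If $|x|_1\ge\sigma^2N$, then $I_\gamma(x)\ge\sigma^{-2}\,\ell(|x|_1\mid\sigma^2N)$.

The dimension enters only through $\sigma$ and $N$. As $t,N\to\infty$, the shift $\Delta(t)$ is negligible against both the Gaussian scale $\sqrt{Nt}$ (for $t\le N$) and the Poisson scale $t/\log(et/N)$ (for $t\ge N$).

**Theorem 5 (Exact exponent).** Fix $r$. Let $f$ be Lipschitz and positively homogeneous, and put
$$J(a)=\inf\{I_1(\xi):f(\xi)\ge a\}.$$
Suppose that $J(a)<\infty$ for some $a>0$, and let $a_0>\max\{f(x_r),0\}$. Then $J(a)\asymp a\log(e+a)$ on $[a_0,\infty)$, and
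$$\lim_{\gamma\downarrow0}\ \sup_{a\ge a_0}\left|\frac{-\gamma\log\mathbb P(f(q)>a/\gamma)}{J(a)}-1\right|=0 .$$

This covers JSQ in every direction that can be made positive, including directions orthogonal to $\mathbf 1$. The sub-Weibull transition in the bounds of [WM] therefore does not occur, as its authors suspected.

## 5 Our Approach

**Coupling.** Stein's method would need derivative estimates at the corners of $K$, so we construct a coupling instead. State space collapse shows that $Pq$ is pushed in finitely many directions, and only near the corresponding faces. A deterministic lemma then bounds $|q-Y|$ by the difference between the driving noises. We control that difference with the Komlós–Major–Tusnády approximation and the time-change method of Kurtz [Ku]. The comparison is run for at most one abandonment time, which keeps the error linear in $p$.

**From distances to ratios.** We convert $\mathcal W_p$ bounds into tail bounds as in [AM, FK, WM]. Those works use the explicit Gaussian density. Here the density is unknown, and the main step is a bound on the hazard rate of $f(Y)$. It combines Tanaka's formula with a doubling inequality.

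**Large deviations.** Conditioning on a rare event changes the jump intensities. We let a fluid path follow the conditioned chain, and conversely let the chain follow a fluid path. The follower's abandonment is designed to cost no more entropy than the leader's while still contracting the distance between them. Monotonicity of MaxWeight handles the remaining terms.

## 6 Literature Review

**MaxWeight in heavy traffic.** Stolyar [St] treated the generalized switch under resource pooling. Without pooling, Kang and Williams [KW] gave a diffusion approximation for the input-queued switch. Drift arguments give certain stationary means [MS, HLM], with logarithmic error terms [HVM]. Jhunjhunwala and Maguluri [JM] derived a functional equation for the limit law and solved it under conditions on the parameters. The limit law in Corollary 1 is anticipated by [KW, JM], and our contribution there is the error bound. Pathwise fluctuation bounds around fluid trajectories appear in [STG], and finite-time peak bounds in [LTX].

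**Tail bounds.** The closest work is [WM], which builds on the limit theorems of [JZM]. Relative errors for one-dimensional diffusion approximations appear in [BDF]. Pre-limit exponential bounds for JSQ and for single queues appear in [JHM]. Sample-path large deviations for MaxWeight without abandonment were obtained by Subramanian [Su], using monotone operators. A single queue with reneging is treated in [ABDW]. We know of no earlier relative-error bound for MaxWeight without resource pooling.

**Tools.** Lemma 2 is a form of the perceptron cycling theorem [BL] and of the Lipschitz property of polyhedral Skorokhod maps [DI, KV]. We include a proof and claim no novelty for it. Lemma 4 combines Harris' argument, in the form of [HM], with coupling by change of measure [Wa]. Appendix D uses the entropy method of Dupuis and Ellis [DE], in a non-asymptotic spirit similar to [El].

## 7 Future Directions

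1. We do not know whether the term $\log L$ is needed. For the single-server queue, [WM] have a Wasserstein bound without it.
2. The constants in Theorems 1–3 depend on the geometry of $K$ and are not explicit. It would be useful to know how they grow with the size of a switch.
3. In our model, the random event is revealed before the action is chosen, and patience times are exponential. Action-dependent noise and general patience laws are not covered.

## References

- [ABDW] R. Atar, A. Budhiraja, P. Dupuis, R. Wu. Large deviations for the single server queue and the reneging paradox. arXiv:1903.06870.
- [AC] J.-P. Aubin, A. Cellina. *Differential Inclusions*. Springer, 1984.
- [AM] M. Austern, L. Mackey. Efficient concentration with Gaussian approximation. Preprint, 2022.
- [BDF] A. Braverman, J. G. Dai, X. Fang. High-order steady-state diffusion approximations. *Oper. Res.*, 2024.
- [BL] H. D. Block, S. A. Levin. On the boundedness of an iterative procedure for solving a system of linear inequalities. *Proc. AMS*, 1970.
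- [DE] P. Dupuis, R. Ellis. *A Weak Convergence Approach to the Theory of Large Deviations*. Wiley, 1997.
- [DI] P. Dupuis, H. Ishii. On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications. *Stochastics*, 1991.
- [EK] S. Ethier, T. Kurtz. *Markov Processes*. Wiley, 1986.
- [El] R. Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. *GAFA*, 2018.
- [FK] X. Fang, Y. Koike. From $p$-Wasserstein bounds to moderate deviations. *Electron. J. Probab.*, 2023.
- [GZ] P. Glynn, A. Zeevi. Bounding stationary expectations of Markov processes. *IMS Collections*, 2008.
- [HLM] D. Hurtado-Lange, S. T. Maguluri. arXiv:1904.10096.
- [HM] M. Hairer, J. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. 2011.
- [HVM] D. Hurtado-Lange, S. M. Varma, S. T. Maguluri. arXiv:2003.07821.
- [Ja] J. Jacod. Multivariate point processes. *Z. Wahrsch.*, 1975.
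- [JHM] P. R. Jhunjhunwala, D. Hurtado-Lange, S. T. Maguluri. arXiv:2306.10187.
- [JM] P. R. Jhunjhunwala, S. T. Maguluri. arXiv:2206.06504.
- [JZM] P. R. Jhunjhunwala, M. Zubeldia, S. T. Maguluri. arXiv:2211.15050.
- [Ku] T. Kurtz. Strong approximation theorems for density dependent Markov chains. *Stoch. Proc. Appl.*, 1978.
- [KV] P. Krejčí, A. Vladimirov. Lipschitz continuity of polyhedral Skorokhod maps. *Z. Anal. Anwend.*, 2001.
- [KW] W. Kang, R. Williams. Diffusion approximation for an input-queued switch operating under a maximum weight matching policy. *Stoch. Syst.*, 2012.
- [LTX] H. Liang, C. Tang, Y. Xu. arXiv:2606.18218.
- [MS] S. T. Maguluri, R. Srikant. arXiv:1503.05872.
- [RY] D. Revuz, M. Yor. *Continuous Martingales and Brownian Motion*. Springer, 1999.
- [St] A. Stolyar. MaxWeight scheduling in a generalized switch. *Ann. Appl. Probab.*, 2004.
- [STG] A. Sharifnassab, J. Tsitsiklis, S. J. Golestani. arXiv:1810.09180.
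- [Su] V. Subramanian. Large deviations of max-weight scheduling policies on convex rate regions. *Math. Oper. Res.*, 2010.
- [Ta] H. Tanaka. Stochastic differential equations with reflecting boundary condition in convex regions. *Hiroshima Math. J.*, 1979.
- [Wa] F.-Y. Wang. *Harnack Inequalities for Stochastic Partial Differential Equations*. Springer, 2013.
- [WM] Z. Wang, S. T. Maguluri. Tail bounds for queues with abandonment: constant, moderate, large deviations, and efficient concentration. arXiv:2603.14163.

---

## Appendix A. Proof for Theorem 3: Drift Bounds and State Space Collapse

### A.1 Geometry

Let $D(x)=H_{r^0}(x)+\langle Gx^0,x\rangle$. By optimality, $x^0$ minimizes $D$ on $\mathbb R_+^d$. Since $D$ is homogeneous, the minimum is zero. Hence $K$ is a polyhedral cone containing $x^0$.

The $h_m$ are convex, and a positive combination of them is linear on $K$. So each $h_m$ is linear on $K$. We take for $v_m^0$ a maximizer at a relative interior point of $K$.

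Hoffman's error bound for linear inequalities gives $D(x)\ge2c_0|x-\hat x|$ on $\mathbb R_+^d$, for some $c_0>0$. Since $D(\hat x)=0$, for $(r,\xi)$ near $(r^0,x^0)$ we get
$$H_r(x)-H_r(\hat x)+\langle G\xi,x-\hat x\rangle\ge c_0|x-\hat x|,\qquad x\ge0. \tag{4}$$

Strong convexity gives $|x_r-x^0|\le C|r-r^0|$. Apply (4) with $x=x_r$ and $\xi=\hat x_r$. The objective defining $x_r$ is then smaller at $\hat x_r$ unless the two points coincide, so $x_r\in K$.

Optimality on $K$ gives $\langle\vartheta,y\rangle\ge0$ for $y\in K$, and $\langle\vartheta,x_r\rangle=0$. Thus $\varepsilon\ge0$, and $\varepsilon>0$ forces $x_r=0$. In particular, $\gamma y^*=x_r$ also when $\gamma=0$. Since $\vartheta=0$ at $r^0$, we have $\beta\le C|r-r^0|$. We take $\delta$ small enough that $L\ge2$ and $\varepsilon\le c_0$.

For $a\in\mathbb R_+^d$, put
$$\Gamma_a(x)=H_r(x)-H_r(a)+\gamma\langle Gx,x-a\rangle .$$
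With $z=x-y^*$, we claim that
$$\Gamma_{y^*}(x)\ge\varepsilon|z|+\gamma|z|^2. \tag{5}$$
If $\varepsilon=0$, this is the optimality of $y^*$. If $\varepsilon>0$, then $y^*=0$, and (4) with $\xi=0$ gives $H_r(x)\ge\varepsilon|\hat x|+c_0|x-\hat x|\ge\varepsilon|x|$.

### A.2 Moment Bounds

For $0<\theta\le1$, let $\psi=\sqrt{1+\theta^2|x-a|^2}$ and $U_a=e^\psi$. Taking positive parts does not increase the distance to $a$. A jump by $\xi$ changes $\psi$ by at most $\theta|\xi|$ in absolute value, and increases it by at most $\theta^2(\langle x-a,\xi\rangle+|\xi|^2/2)/\psi$.

The policy gives $\langle x-a,v_m(x)\rangle\ge h_m(x)-h_m(a)-\omega$, and the total jump rate is at most $C(1+\gamma|z|)$. The generator therefore satisfies
$$\mathcal LU_a\le\theta^2U_a\Big[-\frac{\Gamma_a}{\psi}+C(1+\gamma|z|)\Big]. \tag{6}$$

For $Y$ and $a=y^*$, Itô's formula gives the same bound for every $\theta>0$, without the term $\gamma|z|$. Indeed, $\Gamma_{y^*}(y)=\langle\nabla F(y),y-y^*\rangle$ on $K$, and reflection does not increase $|Y-y^*|$.

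We use the following fact [GZ]. If $U,f_1,f_2\ge0$ and $\mathcal LU\le-f_1+f_2$, then $\mathbb Ef_1\le\mathbb Ef_2$ in stationarity.

**Lemma 1.** (a) For $\theta=c/L$, both processes satisfy $\mathcal LU_{y^*}\le-\theta^2U_{y^*}+C\theta^2$. Hence
$$\|q-y^*\|_p+\|Y-y^*\|_p\le CLp .$$

(b) Let $\gamma>0$. For $\sqrt\gamma\le\theta\le c$, we have $\mathbb Ee^{\theta|q-y^*|}\le Ce^{C\theta^2/\gamma}$. For $p,t\ge1$,
$$\|q-y^*\|_p\le C(\sqrt{p/\gamma}+p),\qquad\mathbb P\big(|Y-y^*|>C\sqrt{t/\gamma}\big)\le e^{-t}.$$

*Proof.* When $\theta|z|\ge1$, (5) gives $\Gamma_{y^*}/\psi\ge(\varepsilon+\gamma|z|)/(2\theta)$. For small $\theta$, the bracket in (6) is then at most $-1$ as soon as $\varepsilon+\gamma|z|\ge C'\theta$, where $C'\geq1$ is a constant.

For (a), both conditions hold when $|z|\ge1/\theta$, because $\varepsilon+\gamma L\ge1/(2L)$. When $|z|\le1/\theta$, both $U_{y^*}$ and the bracket are at most $C$.

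For (b), both conditions hold when $|z|\ge C'\theta/\gamma$. Elsewhere, $U_{y^*}\le Ce^{C\theta^2/\gamma}$ and the bracket is at most $C$. This proves the exponential moment bound. Now apply Markov's inequality with $\theta=\min\{\sqrt{\gamma t},c\}$ for $q$, and with $\theta=\sqrt{\gamma t}$ for $Y$. ∎

### A.3 Proof for Theorem 3

Let $\rho(x)=|x-\hat x|$ and $U=\exp\sqrt{1+\theta^2\rho^2}$, for a small constant $\theta$. We have $U\le U_{\hat x}$, with equality at $x$. So (6) applies to $U$ at $x$ with $a=\hat x$.

By (4) with $\xi=x_r$,
$$\Gamma_{\hat x}(x)\ge(c_0-C\gamma|z|)\,\rho(x).$$
Choose $c'$, independently of $\theta$, so that the prefactor is at least $c_0/2$ when $\gamma|z|\le c'$. In that region, the bracket in (6) is at most $-1$ once $\theta\rho\ge1$. Outside it, we use $\rho\le|z|$. This gives
$$\mathcal LU\le-\theta^2U+C+Ce^{2\theta|z|}\mathbf 1\{\gamma|z|>c'\}.$$
The last term vanishes if $\gamma=0$. Otherwise, by Lemma 1(b), its mean is at most
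$$Ce^{-2\theta c'/\gamma}\,\mathbb Ee^{4\theta|q-y^*|}\le Ce^{(C\theta^2-2\theta c')/\gamma}.$$
This is bounded if we first fix $\theta$ small and then take $\delta\le16\theta^2$. Hence $\mathbb EU\le C$. ∎

## Appendix B. Proof for Theorem 2: Wasserstein-$p$ Distance

### B.1 A Deterministic Lemma

**Lemma 2.** Let $\mathcal N\subset V$ be a finite set of unit vectors. Let $z(s)=\sum_{n\in\mathcal N}n\,k_n(s)$, where each $k_n$ is nondecreasing, right-continuous, zero at time zero, and has finitely many jumps. Suppose that $\langle z(s),n\rangle\le\eta$ for $dk_n$-almost every $s$, for each $n$. Then $\sup_s|z(s)|\le C_{\mathcal N}\,\eta$.

*Proof.* We may assume $\eta>0$. Let $E$ range over the spans of subsets of $\mathcal N$, with orthogonal projections $P_E$. Let $\alpha>0$ be the least nonzero value of $\operatorname{dist}(n,E)$.

Put $R_0=0$. Choose $R_{k+1}$, a constant multiple of $\eta$, so that $\alpha^2(R_{k+1}^2-R_k^2)>(\eta+R_k)^2$. Define the convex function
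$$\Omega(z)=\max_E\big\{|z-P_Ez|^2+R_{\dim E}^2\big\}\ \ge|z|^2 .$$

Let $E$ attain the maximum at $z$, with dimension $k$, and put $g=z-P_Ez$. Then $2g\in\partial\Omega(z)$. Comparison with the subspace $\{0\}$ gives $|P_Ez|\le R_k$.

We claim that $\langle z,n\rangle\le\eta$ implies $\langle g,n\rangle\le0$. This is clear for $n\in E$. For $n\notin E$, comparison with $E+\mathbb Rn$ gives
$$\langle g,n\rangle^2\ge\alpha^2(R_{k+1}^2-R_k^2)>(\eta+R_k)^2 .$$
On the other hand, $\langle g,n\rangle=\langle z,n\rangle-\langle P_Ez,n\rangle\le\eta+R_k$. So $\langle g,n\rangle<0$.

It follows that $\Omega(z(s))$ is nonincreasing. At a jump, use the subgradient at the new point. Between jumps, parametrize by $\sum_nk_n$ and use the chain rule for convex functions. Therefore $|z(s)|^2\le\Omega(0)\le C\eta^2$. ∎

Below we write $\Lambda=\sum_kn_k\Lambda_k$. The $n_k$ are the inward facet normals of $K$ in $V$, and $\Lambda_k$ increases only when $\langle Y,n_k\rangle=0$.

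### B.2 Coupling over a Finite Horizon

**Lemma 3.** Let $2\le p\le1/\gamma$ and $1\le T\le\min\{1/\gamma,pL^4\}$. The stationary chain can be coupled with the solution of (1) started at $\hat q(0)$ so that
$$\mathcal E=\sup_{s\le T}|q(s)-Y(s)|\qquad\text{satisfies}\qquad\|\mathcal E\|_p\le C\big(p+\log(1+T)\big).$$

*Proof.* **Step 1: construction.** Draw $q(0)\sim\pi$, and solve (1) with an independent $B$.

Let $\varsigma(y)$ be the matrix with columns $\sqrt{a_j(y)}\,w_j$, and put $\Sigma(y)=\varsigma\varsigma^\top$. Take a measurable polar decomposition $\varsigma=\Sigma(y)^{1/2}O$, with $OO^\top=I_V$. With a further independent Brownian motion $B'$, define
$$dW=O(Y)^\top dB+(I-O^\top O)(Y)\,dB'.$$
By Lévy's characterization, $W$ is a standard Brownian motion. Moreover,
$$M:=\int\Sigma(Y)^{1/2}dB=\sum_jw_j\int\sqrt{a_j(Y)}\,dW_j .$$

The integrals on the right are orthogonal continuous martingales. We apply Knight's theorem [RY, V.1.10] conditionally on $q(0)$. On an extension of the space, the integrals equal $B_j(\tau_j^Y)$, where $\tau_j^Y(s)=\int_0^sa_j(Y)$. The $B_j$ are independent Brownian motions, independent of $q(0)$.

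The Komlós–Major–Tusnády theorem [EK, §7.5] couples a unit Poisson process $\Pi$ with a Brownian motion $B_0$ so that, for all $S\ge2$ and $x\geq0$,
$$\mathbb P\Big(\sup_{u\le S}|\Pi(u)-u-B_0(u)|>C\log S+x\Big)\le Ce^{-cx}.$$
Draw each $\Pi_j$ from this conditional law given $B_j$, independently. The $\Pi_j$ are independent Poisson processes, independent of $q(0)$.

Construct $q$ by letting $\Pi_j(\tau_j^q(s))$ count its jumps of kind $j$, where $\tau_j^q(s)=\int_0^sa_j(q)$. This is the stationary chain [EK, §6.4]. Put
$$M^q=\sum_jw_j\big(\Pi_j(\tau_j^q)-\tau_j^q\big).$$

**Step 2: pathwise comparison.** Let $\bar\rho=1+\sup_{s\le T}\operatorname{dist}(q(s),K)$. Suppose that a type $m$ event in state $x$ selects $v$, with unused service $u=(x-v)^-$. Then $Pq$ jumps by
$$w_m+P(v_m^0-v)+\sum_iu_iPe_i .$$

We call the directions $P(v_m^0-v)$, and $Pe_i$ for $u_i>0$, *pushes*. They belong to a fixed finite set. Each push $n$ satisfies $\langle y,n\rangle\ge0$ for $y\in K$.

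Each push also satisfies $\langle q,n\rangle\le C\bar\rho$ just after the jump. For the first kind, this follows from
$$\langle\hat x,v_m^0-v\rangle=h_m(\hat x)-\langle\hat x,v\rangle\le\omega+C\bar\rho .$$
For the second kind, $u_i>0$ forces $x_i\le C$, so $\hat x_i\le C\bar\rho$.

Write $Pq-Y=e+z$, where $z$ is the sum of the pushes minus $\Lambda$, and
$$e(s)=Pq(0)-\hat q(0)+M^q(s)-\Sigma^{1/2}B(s)-\gamma\int_0^sPG(q-Y).$$
At a push $n$, we have $\langle z,n\rangle\le C(\bar\rho+|e|)$. When $\Lambda_k$ increases, $\langle Y,n_k\rangle=0$ and $\langle q,n_k\rangle\ge-\bar\rho$, so $\langle z,-n_k\rangle\le\bar\rho+|e|$.

Apply Lemma 2 on each interval $[0,s]$, and then Gronwall's inequality with $\gamma T\le1$. We obtain
$$\mathcal E\le C\Big(\bar\rho+\sup_{s\le T}|M^q-M|+\sup_{s\le T}|M-\Sigma^{1/2}B|\Big). \tag{7}$$

**Step 3: the three terms.** For $\bar\rho$, count the expected number of jumps from states at distance more than $x-C$ from $K$. Stationarity, Theorem 3 and Cauchy–Schwarz give
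$$\mathbb P(\bar\rho>x)\le C(1+T)e^{-cx}.$$
Hence $\|\bar\rho\|_p\le C(p+\log(1+T))$.

For the second term, note that $|\tau_j^q-\tau_j^Y|\le C\gamma T\mathcal E\le C\mathcal E$. All the clocks are bounded by a variable $S$ with $\mathbb ES\le CT$. Union bounds over unit intervals give a variable $X\geq 1$ with exponential tails such that, for all $j$ and all $u,u'\ge0$,
$$|\Pi_j(u)-u-B_j(u)|+\frac{|B_j(u)-B_j(u')|^2}{1+|u-u'|}\le X+C\log(2+u+u').$$
With $\Xi=X+\log(2+S)$, it follows that
$$\sup_{s\le T}|M^q-M|\le C\Xi+C\sqrt{(1+\mathcal E)\,\Xi},\qquad\|\Xi\|_p\le C(p+\log(1+T)).$$
Since $\mathcal E$ is finite, its contribution can be absorbed into the left side of (7).

For the third term, $\Sigma$ is uniformly positive definite, so
$$\|\Sigma(y)^{1/2}-\Sigma^{1/2}\|\le C\|\Sigma(y)-\Sigma\|\le C(\gamma|y-y^*|+L^{-2}).$$
Two solutions of (1) with the same $B$ satisfy
$$|Y(s)-Y'(s)|\le e^{-\gamma s}|Y(0)-Y'(0)|. \tag{8}$$
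Taking $Y'$ stationary and using Lemma 1(b), we get $\gamma\|Y(s)-y^*\|_p\le C\sqrt{\gamma p}$. The Burkholder–Davis–Gundy inequality, with constant $C\sqrt p$, bounds the $L^p$ norm of the third term by
$$C\sqrt{pT}\,\big(\sqrt{\gamma p}+L^{-2}\big)\le Cp .\qquad∎$$

### B.3 Passing to the Steady State

Let $\mathsf P_s$ be the semigroup of (1), and let $U=U_{y^*}$ be as in Lemma 1(a). The next lemma uses only the drift inequality in Lemma 1(a).

**Lemma 4.** Equation (1) has a unique stationary law $\nu$. For every initial law $\mu$,
$$\|\mu\mathsf P_T-\nu\|_{TV}\le C\,\mu(U)\,e^{-cT/L^2}.$$

*Proof.* Start $Y$ at $y$ and $Y'$ at $y'$, with the same noise. Give $Y'$ the additional drift $(Y-Y')/(T_0-s)$. Monotonicity gives $|Y-Y'|\le|y-y'|(1-s/T_0)$. The processes thus meet at time $T_0$, and the added drift is at most $|y-y'|/T_0$. Girsanov's theorem and Pinsker's inequality give
$$\|\mathsf P_{T_0}(y,\cdot)-\mathsf P_{T_0}(y',\cdot)\|_{TV}\le C|y-y'|/\sqrt{T_0}.$$

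Take $T_0=AL^2$, with $A$ a large constant. Lemma 1(a) gives $\mathsf P_{T_0}U\le U/4+C_1$, with $C_1$ independent of $A$. When $U(y)+U(y')\le8C_1$, we have $|y-y'|\le CL$, so the total variation distance above is at most $1/2$.

Checking separately the cases $U(y)+U(y')\le8C_1$ and $U(y)+U(y')>8C_1$, we find that the maximal coupling contracts the mean of
$$\mathbf 1\{y\ne y'\}\Big(1+\frac{U(y)+U(y')}{8C_1}\Big)$$
by the factor $3/4$. The lemma follows. ∎

*Proof for Theorem 2.* We may assume $p\ge2$. If $p\ge1/\gamma$, Lemma 1(b) gives
$$\mathcal W_p(\pi,\nu)\le\|q-y^*\|_p+\|Y-y^*\|_p\le Cp .$$

Otherwise, let $T=\min\{1/\gamma,pL^4\}$, and let $\mu$ be the law of $\hat q$. Theorem 3 and Lemma 3 give
$$\mathcal W_p(\pi,\mu)+\mathcal W_p(\pi,\mu\mathsf P_T)\le C(p+\log L).$$

If $T=1/\gamma$, then (8) gives
$$\mathcal W_p(\mu,\nu)\le\mathcal W_p(\mu,\mu\mathsf P_T)+e^{-1}\mathcal W_p(\mu,\nu),$$
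and the theorem follows.

If $T=pL^4$, use a maximal coupling and Hölder's inequality. Lemmas 1(a) and 4, with (8) for the moments of $\mu\mathsf P_T$, give
$$\mathcal W_p(\mu\mathsf P_T,\nu)\le CLp\,\big(Ce^{-cpL^2}\big)^{1/(2p)}\le Cp .\qquad∎$$

## Appendix C. Proof for Theorem 1: Tail Ratio

Put $\Psi(x)=\mathbb P(f(Y)>x)$, $\ t(x)=1-\log\Psi(x)$, and $\kappa(t)=\beta+\sqrt{\gamma t}$. Note that $\kappa(t)\ge1/L$ for $t\ge1$.

### C.1 The Hazard Rate of the Diffusion

**Lemma 5.** The function $t(\cdot)$ is finite and locally absolutely continuous, and $t'\le C\kappa(t)$ almost everywhere.

*Proof.* **Step 1: a comparison.** Let $\gamma\tau\le1$, and let $y(\cdot)$ be a Lipschitz path in $K$ with $y(0)=Y(0)$. When $\Lambda_k$ increases, $\langle Y-y,n_k\rangle\le0$. Lemma 2, applied to $z=\Lambda$, and Gronwall's inequality give
$$\sup_{s\le\tau}|Y-y|+\sum_k\Lambda_k(\tau)\le C\sup_{s\le\tau}\Big|\Sigma^{1/2}B(s)-\int_0^s\big(\dot y+\nabla F(y)\big)\Big|. \tag{9}$$
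To bound the $\Lambda_k$ individually, we paired $\Lambda(\tau)$ with a fixed relative interior point of $K$.

Suppose that $\phi_k$ attains $f(Y(0))$, and choose $v\in K$ with $\langle\phi_k,v\rangle=1$. Brownian motion stays near any given Lipschitz path with positive probability. Applying (9) to straight paths in direction $v$, of arbitrary speed, shows that $\Psi>0$ everywhere.

Now fix a level $a$, and put $t=t(a)$, $\kappa=\kappa(t)$ and $\tau=\kappa^{-2}$. Then $\gamma\tau\le1$. We have $|\nabla F(y)|\le\beta+C\gamma|y-y^*|$. By Lemma 1(b), for all integers $i\ge1$,
$$\mathbb P\big(|\nabla F(Y)|>C_2i\kappa\big)\le e^{-i^2t}\le e^{-i^2}\Psi(a). \tag{10}$$

**Step 2: doubling.** Suppose that $|\nabla F(Y(0))|\le C_2\kappa$, and take $y(s)=Y(0)+2\kappa vs$ in (9). The integrand is at most $C\kappa$.

By Brownian scaling and the Cameron–Martin formula, the right side of (9) is at most any prescribed small multiple of $1/\kappa$ with probability at least $c$. On that event, $f(Y(\tau))\ge f(Y(0))+1/\kappa$.

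Stationarity and (10) give, for all $x\le a$,
$$\Psi(x+1/\kappa)\ge c\big(\Psi(x)-e^{-1}\Psi(a)\big)\ge\tfrac c2\,\Psi(x).$$
Iterating, we obtain
$$\Psi(a-i/\kappa)\le C^i\,\Psi(a). \tag{11}$$

**Step 3: the density.** Let $Y(\cdot)$ be stationary, and put $X=\langle\phi_k,Y\rangle$. Its quadratic variation grows at a constant rate $\sigma_k^2\ge c$. Let $\mathsf L^a$ be its local time at $a$.

By the occupation formula, $X$ has the density $\mathbb E\mathsf L^a_\tau/(\sigma_k^2\tau)$ at $a$. By stationarity, this expression does not depend on $\tau$. Tanaka's formula and stationarity give
$$\tfrac12\,\mathbb E\mathsf L_\tau^a=-\mathbb E\int_0^\tau\mathbf 1\{X>a\}\,dX .$$

Put
$$Z=1+\kappa\sup_{s\le\tau}|B(s)|+|\nabla F(Y(0))|/\kappa .$$
Apply (9) to the constant path. It shows that $\sup_{s\le\tau}|Y(s)-Y(0)|$, $\ \int_0^\tau|\nabla F(Y)|$ and $\sum_k\Lambda_k(\tau)$ are all at most $CZ/\kappa$. The Brownian integral has mean zero. So the density of $X$ at $a$ is at most
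$$C\kappa\,\mathbb E\big[Z;\ f(Y(0))>a-CZ/\kappa\big]. \tag{12}$$

For a large constant $A$ and $i\ge1$, the event $\{Z>Ai\}$ is contained in the union of two events. One is the event in (10). The other depends only on $B$, is independent of $Y(0)$, and has probability at most $e^{-i^2}$. Decompose (12) according to $Ai<Z\le A(i+1)$. By (11), it is at most
$$C\kappa\sum_{i\ge0}(i+1)\,e^{-i^2}\,\Psi\big(a-C(i+1)/\kappa\big)\le C\kappa\,\Psi(a).$$

The law of $f(Y)$ is dominated by the sum of the laws of the $\langle\phi_k,Y\rangle$. It therefore has a density bounded by $C\kappa\Psi(a)$ at $a$, which is the claim. ∎

### C.2 Proof for Theorem 1

Put $t=t(x)$, $\kappa=\kappa(t)$, $l=t+\log L$ and $p=4l$. By Theorem 2 and Markov's inequality, there is a coupling with $\mathbb P(|f(q)-f(Y)|>h)\le e^{-p}$, where $h=Cl$. Hence
$$\Psi(x+h)-e^{-p}\le\mathbb P(f(q)>x)\le\Psi(x-h)+e^{-p}. \tag{13}$$

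Lemma 5 gives $t-t(x-h)\le C\kappa l$. For $D=t(x+h)-t$, it gives $D\le Ch(\kappa+\sqrt{\gamma D})$, and so
$$D\le C(\kappa l+\gamma l^2).$$
Since $\gamma t\le1$ and $\sqrt\gamma L\le1$, we have $\gamma l\le2\kappa$. Thus $D\le C\kappa l$.

If $\delta$ and the constant $c$ of the theorem are small, then $\kappa$ is small and $D\le l$. It follows that
$$\frac{e^{-p}}{\Psi(x+h)}\le e^{-2l}\le\frac1{2L}\le\frac\kappa2 .$$
Divide (13) by $\Psi(x)$ and take logarithms to obtain (2). ∎

## Appendix D. Proofs for Theorems 4 and 5: Large Deviations

We use two elementary inequalities:
$$p\alpha\le\ell(\alpha\mid a)+a(e^p-1)\quad(p\in\mathbb R),\qquad\quad a\le7\,\ell(\alpha\mid a)\quad(\alpha\le a/2). \tag{14}$$
They imply $\alpha\le\ell+2a$ and $a\le2\alpha+7\ell$. They also imply $|\alpha-a|\le\ell/p+ap$ for $0<p\le1$.

### D.1 The Follower

Call a *system* either a controlled path or the chain run with modified intensities $\alpha_j$. Its cost rate is $\sum_j\ell(\alpha_j\mid a_j)$.

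Fix $\eta\in(0,1/4]$. Given one system, the *leader*, we define the intensities of a second one, the *follower*. The follower uses the leader's event intensities $\alpha_m$.

Suppose that the leader's queue $i$ is at level $l$, with abandonment intensity $\alpha_i=\chi\gamma g_il$. We set $\chi=1$ if $l=0$. With $\chi'=\max\{\chi,\eta\}$, the follower's abandonment intensity at level $y$ is
$$\tilde\alpha_i(y)=\gamma g_i\big(y+(\chi'-1)\min\{y,l\}\big).$$
This rule has two properties.

**(F1) The follower's cost is at most the leader's, term by term.** Put $\ell_1=\ell(\cdot\mid1)$. By convexity, the follower's term is at most $\gamma g_i\min\{y,l\}\,\ell_1(\chi')$. Moreover, $\ell_1(\chi')\le\ell_1(\chi)$.

**(F2) The rule is contractive.** The function $\tilde\alpha_i$ has slope at least $\eta\gamma$. Also, $\tilde\alpha_i(l)-\alpha_i=\gamma g_il(\eta-\chi)^+\le7\eta\,\ell_i$, where $\ell_i$ is the leader's cost term. Hence
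$$(y-l)\big(\tilde\alpha_i(y)-\alpha_i\big)\ge\eta\gamma(y-l)^2-7\eta\,\ell_i\,|y-l| .$$

A fluid follower exists. Apart from the normal term $u$, its equation (3) has a convex-valued, upper semicontinuous right side with integrable linear growth. The projected Euler scheme therefore has a subsequence converging to a solution (see [AC]). Monotonicity makes the solution unique, and hence adapted to the leader.

**Lemma 6.** Let one of the two systems be the chain $q$, and the other a controlled path $x$ started at $y^*$. Suppose that the leader's expected cost on $[0,T]$ is at most $t$, and that $\mathbb E|q(0)|$ is bounded uniformly in $T$. For a suitable $\eta$ and all large $T$,
$$\mathbb E|q(T)-x(T)|<\Delta(t).$$

*Proof.* Let $z=q-x$ and $R>0$. Put
$$\varrho=\sqrt{|z|^2+R^2},\qquad\Upsilon=\varrho+|q|_1/R .$$
By concavity, a jump increases $\varrho$ by at most the increase of $|z|^2$ divided by $2\varrho$. We bound the contributions to the drift of $\Upsilon$.

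*Events.* Suppose that the chain selects $v$ and the fluid uses $v'\in\partial h_m(x)$. Then $\langle z,v-v'\rangle\ge-\omega$, and $|(q-v)^+-x|\le|z-v|$. So type $m$ contributes at most
$$\frac{\alpha_m}R\Big(\omega+\frac{|v|^2}2+|v|_1\Big)\le\frac{\sigma^2}R(\ell_m+2r_m).$$
The term $u$ in (3) contributes $-\langle q,u\rangle/\varrho\le0$.

*Abandonment.* Let $\alpha_i^q$ be the chain's intensity. By (F2), queue $i$ contributes at most
$$-\eta\gamma z_i^2/\varrho+7\eta\ell_i-\alpha_i^q/(2R).$$
By (F1), (14) and $\eta\le1/4$, the last term is at most $-\eta\gamma q_i/R+\sigma^2\ell_i/R$.

Now use $|z|^2/\varrho\ge\varrho-R$, and let $\mathfrak c$ be the leader's cost rate. The drift of $\Upsilon$ is at most
$$-\eta\gamma(\Upsilon-R)+\frac{2\sigma^2\gamma N}R+\Big(\frac{\sigma^2}R+7\eta\Big)\mathfrak c .$$
Integrating, with localization and Fatou's lemma, gives
$$\mathbb E|z(T)|\le e^{-\eta\gamma T}\,\mathbb E\Upsilon(0)+R+\frac{\sigma^2}R\Big(\frac{2N}\eta+t\Big)+7\eta t .$$

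Choose $R=\sigma\sqrt{2N/\eta+t}$ and $\eta=\min\{1/4,(\sigma^2N/t^2)^{1/3}\}$. The last three terms then sum to at most
$$4\sqrt2\,\sigma\sqrt N+2\sigma\sqrt t+(7+2\sqrt2)(\sigma^2Nt)^{1/3}<\Delta(t).\qquad∎$$

### D.2 Proof for Theorem 4

The law $\pi$ has a finite mean, by the drift of $|q|_1$. Let $\mathbb P$ be the law of the stationary chain on $[0,T]$, with the kinds of its jumps recorded. If $\mathbb Q\ll\mathbb P$ has intensities $\alpha_j$, the likelihood formula for point processes [Ja] gives
$$\operatorname{Ent}(\mathbb Q\mid\mathbb P)=\operatorname{Ent}(\mathbb Q_0\mid\pi)+\mathbb E_{\mathbb Q}\int_0^T\sum_j\ell(\alpha_j\mid a_j(q))\,ds. \tag{15}$$

**(a)** Let $\mathbb Q=\mathbb P(\cdot\mid q(T)\in A)$. This is a Doob transform, and its intensities are bounded along almost every path. By (15), its expected cost is at most $t$. Also, $\mathbb E_{\mathbb Q}|q(0)|\le e^t\,\mathbb E|q|$.

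Let $x(\cdot)$ be its fluid follower, with cost $\mathcal C$. By (F1) and Lemma 6, for large $T$,
$$\mathbb E_{\mathbb Q}\Big[(1-\theta)\frac{\mathcal C}t+\theta\,\frac{\operatorname{dist}(x(T),A)}{\Delta(t)}\Big]<1 .$$
On some outcome both summands are below one. The endpoint $x(T)$ of that outcome is the required point.

**(b)** Take a path from $y^*$ to $x$ of cost at most $t$. By the optimality of $x_r$, the constant path $y^*$ solves (3) at zero cost. We may therefore lengthen the path by an initial stay at $y^*$.

Let the chain follow this path, starting from $\pi$, and let $\mu$ be its law at the final time. By (F1) and (15), $\operatorname{Ent}(\mu\mid\pi)\le t$. By Lemma 6, the ball $A$ of radius $\Delta(t)/\theta$ around $x$ has $\mu(A)\ge1-\theta$. The claim follows from the entropy inequality
$$\mu(A)\log\frac1{\pi(A)}\le\operatorname{Ent}(\mu\mid\pi)+\log2 .$$

**(c)** Along a path of finite cost, $n=|x|_1$ satisfies $\dot n\le\sigma^2\sum_m\alpha_m-\sum_i\alpha_i$ almost everywhere. The constant path shows that $|y^*|_1\le\sigma^2N$.

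For $p\ge0$, (14) gives
$$p\dot n\le\mathfrak c+\gamma N(e^{p\sigma^2}-1)-\gamma n(1-e^{-p}).$$
Take $p=\sigma^{-2}\log^+(n/(\sigma^2N))$. Since $1-e^{-p\sigma^2}\le\sigma^2(1-e^{-p})$, the right side is at most $\mathfrak c$. Integration along the path proves (c). ∎

### D.3 Proof for Theorem 5

In Steps 1–3 we take $\gamma=1$. Constants may depend on $r$, $f$ and $a_0$.

**Step 1: $J(a_0)>0$.** Consider a path of cost $t\le1$, which is bounded by Theorem 4(c). Compare it with the constant path $x_r$. Monotonicity gives, for $z=x-x_r$,
$$\frac d{ds}|z|\le-|z|+C\sum_j|\alpha_j-a_j(x)| .$$
By (14), $|z|\le C(t/p+p)$ for $0<p\le1$. Hence $|z|\le C\sqrt t$, which proves the claim.

**Step 2: dilation.** Let $I_1(\xi)<t$, and let $\lambda\ge1$, $T>0$, $0<p\le1$ and $0<\eta\le1/4$. We claim that there is a point $\xi'$ with
$$|\xi'-\lambda\xi|\le C\lambda\big((1+t)e^{-\eta T}+\eta t\big),$$
$$I_1(\xi')\le\lambda t+C\lambda\log\lambda\,(t/p+pT)+C\ell_1(\lambda)T. \tag{16}$$

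Take the last $T$ time units of a path to $\xi$ of cost at most $t$, lengthened at $x_r$ if needed. By Theorem 4(c), this piece starts at a point of norm at most $C(1+t)$.

Multiply the piece and its intensities by $\lambda$. The result still solves (3). Its abandonment cost is multiplied by $\lambda$, and its event cost terms are
$$\ell(\lambda\alpha\mid r_m)=\lambda\,\ell(\alpha\mid r_m)+(\alpha-r_m)\,\lambda\log\lambda+r_m\ell_1(\lambda).$$

Let $\xi'$ be the endpoint of its fluid follower started at $x_r$. The cost bound follows from (F1) and (14). By (F2), the distance between the two paths satisfies $\frac d{ds}|z|\le-\eta|z|+7\eta\sum_i\ell_i$. This gives the first bound.

**Step 3: growth and regularity of $J$.** Fix $\xi$ with $f(\xi)>0$ and $I_1(\xi)<\infty$. In (16), take $p=1$, a small constant $\eta$, and a large constant $T$. Then $f(\xi')\ge\lambda f(\xi)/2$ and $I_1(\xi')\le C\lambda\log(e\lambda)$. With Step 1 and Theorem 4(c), this proves $J(a)\asymp a\log(e+a)$ on $[a_0,\infty)$.

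Next, fix $\theta\in(0,1/4)$. We show that there is an $\epsilon>0$ with
$$J((1+\epsilon)a)\le(1+\theta)J(a)\qquad\text{for all }a\ge a_0. \tag{17}$$

Put $t=(1+\theta/2)J(a)$ and $l=\log(e+t)$. By what we just proved, $t/l\le Ca$ and $l^2\le Ct$. Choose $\xi$ with $f(\xi)\ge a$ and $I_1(\xi)<t$. Apply (16) with
$$\lambda=1+2\epsilon,\qquad\eta=\epsilon^{5/4}/l,\qquad T=\epsilon^{-3/2}l^2,\qquad p=\epsilon^{3/4}.$$
It gives
$$I_1(\xi')\le(1+C\epsilon^{1/4})\,t,\qquad f(\xi')\ge(1+2\epsilon-C\epsilon^{5/4})\,a .$$
For small $\epsilon$, this proves (17).

**Step 4: conclusion.** Uniformly in $a\ge a_0$, as $\gamma\downarrow0$,
$$\gamma\,\Delta(2J(a)/\gamma)=O\big(\gamma^{1/2}(1+J(a))^{1/2}+\gamma^{1/3}J(a)^{1/3}\big)=o(a).$$

For the lower bound, (17) gives a point $\xi$ with $f(\xi)\ge(1+\epsilon)a$ and $I_1(\xi)<(1+2\theta)J(a)$. Apply Theorem 4(b) at $\xi/\gamma$. For small $\gamma$,
$$-\gamma\log\mathbb P(f(q)>a/\gamma)\le\frac{(1+2\theta)J(a)+\gamma\log2}{1-\theta}.$$

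For the upper bound, suppose that $\mathbb P(f(q)>a/\gamma)\ge e^{-(1-3\theta)J(a)/\gamma}$. For small $\gamma$, Theorem 4(a) then gives
$$J\Big(\frac a{1+\epsilon}\Big)\le\frac{1-3\theta}{1-\theta}\,J(a).$$
This contradicts (17), applied with a slightly smaller $a_0$ and a sufficiently small $\epsilon$. Letting $\theta\downarrow0$ completes the proof. ∎

## Appendix E. Proofs for the Corollaries and Proposition 1

**Corollary 1.** Use one event type for each arrival matrix $A$, with rate equal to its probability. Its menu is $\{\mathsf M-A\}$, where $\mathsf M$ ranges over permutation matrices. Let $r^0$ correspond to $\rho=1$.

Then $H_{r^0}(x)$ is the maximum matching weight minus the average matching weight. So $x^0=0$, and $K$ consists of the nonnegative matrices $x_{ik}=u_i+u'_k$. This cone has dimension $2n-1$, and $P\mathsf M=\mathbf 1/n$ for every $\mathsf M$.

Put $s^2=(\rho/n)(1-\rho/n)$. Then
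$$b_r=(1-\rho)\mathbf 1/n,\qquad\Sigma_r=s^2I_V+b_rb_r^\top,\qquad\beta\asymp\varepsilon\asymp1-\rho .$$
We may therefore take $\Sigma=s^2I_V$.

With isotropic noise, (1) is reversible, with density proportional to $e^{-2\langle b_r,y\rangle/s^2}$ on $K$. Since $K$ is a cone, $2\langle b_r,Y\rangle/s^2$ has the law of $\Gamma_{2n-1}$. Finally, $\mathbb P(\Gamma_{2n-1}>x)\ge e^{-x}$, so $t\le1+x$ in Theorem 1. ∎

**Corollary 2.** Here $\gamma>0$, $\beta=0$ and $L=\gamma^{-1/2}$, and $y^*$ lies at distance at least $c/\gamma$ from the relative boundary of $K$. Take $\Sigma=\Sigma_r$.

Let $Z(\cdot)$ be the stationary solution of (1) without reflection. Its law is $\mathcal N(y^*,\Theta/\gamma)$. Start $Y$ at $\hat Z(0)$ with the same noise, and put $T=1/\gamma$.

The two processes coincide on $[0,T]$ unless $Z$ leaves $K$, which has probability at most $Ce^{-c/\gamma}$. By Hölder's inequality, at times $s=0$ and $s=T$,
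$$\|Y(s)-Z(s)\|_p\le C\sqrt{p/\gamma}\;e^{-c/(p\gamma)}\le Cp .$$

The contraction (8) now gives $\mathcal W_p(\nu,\mathcal N(y^*,\Theta/\gamma))\le Cp$, as in Appendix B.3. So Theorem 2 holds with the Gaussian law in place of $\nu$. The Gaussian hazard rate satisfies the bound of Lemma 5 in every direction with $P\phi\ne0$. Appendix C.2 therefore applies, with $t\asymp1+a^2$. ∎

**Proposition 1.** At $r=r^0$ we have $\beta=0$ and $L=\gamma^{-1/2}$. Lemma 1(b) gives $t(x)\ge ca^2-C$, and $t(f(y^*)-C/\sqrt\gamma)\le2$. Integrating Lemma 5 from that point gives $t(x)\le C(1+a^2)$. The first two rows now follow from (2).

The third row follows from Theorem 5, once we know that $J$ is finite at some positive level. If $f(x^0)>0$, this holds because $I_1(x^0)=0$. If $f(x^0)=0$, then (2) gives $\mathbb P(f(q)>c/\gamma)\ge e^{-C/\gamma}$. Since $\Delta(C/\gamma)=o(1/\gamma)$, Theorem 4(a) provides a point of finite cost at which $f$ is positive. ∎
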